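\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}\newcommand{\fu}{\mathfrak u}
\newcommand{\fI}{\mathfrak I_0}
\newcommand{\gl}{\mathfrak{gl}}\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\al}{\alpha}\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}\newcommand{\ep}{\epsilon}
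\newcommand{\sg}{\sigma}
\newcommand{\ot}{\otimes}\newcommand{\op}{\oplus}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\hf}{\tfrac12}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} \emph{#2}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Tr}{Tr}

\title[Root graded Lie algebras of infinite rank]
{A direct proof of the recognition theorems for root graded Lie algebras
of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yousofzadeh's description of the Lie algebras
graded by an infinite irreducible locally finite root system. It covers
all five types and does not use the classification in finite rank.
\end{abstract}
\maketitle

\section{Introduction}

The study of Lie algebras graded by a finite root system began in 1992
with S.~Berman and R.~Moody \cite{BM}, who treated the simply laced
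systems of rank at least two. The other reduced systems were settled in
1996 by G.~Benkart and E.~Zelmanov \cite{BZ}. In the same year E.~Neher
\cite{N} used Jordan pairs to handle the $3$-graded root systems,
including those of infinite rank. Central extensions and the types $BC_r$,
$r\ge2$, are the subject of two works of B.~Allison, G.~Benkart and Y.~Gao
\cite{ABG1,ABG2}, and type $BC_1$ is due to G.~Benkart and O.~Smirnov
\cite{BS}. In 2011 M.~Yousofzadeh \cite{Y1} described the Lie algebras
graded by any infinite irreducible locally finite root system. In type $BC$
they are exactly the algebras
\[
\cL(\fb,\cK)=(\cG\ot\cA)\op(\cS\ot\cB)\op(\cV\ot\cC)\op\{\fb,\fb\}/\cK ,
\]
where $\fb=\cA\op\cB\op\cC$ is a coordinate algebra and $\cK$ is a subspace
with the so-called uniform property. Their central extensions are studied
in \cite{Y2}; for the reduced types see also \cite{NSu}.

The argument of \cite{Y1} is the only one we know for type $BC$. It writes
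the Lie algebra as a union of subalgebras of finite rank and applies the
recognition and central extension theorems of the memoir \cite{ABG2} to
each of them. It then matches the irreducible summands, the coordinate
algebras and the trivial summands as the rank grows. The existence of
$\cL(\fb,\cK)$ also rests on \cite{ABG2}. For the other four types the
results are stated without proof.

We work in infinite rank from the start, where an unused index is always
available. Each element of a root graded Lie algebra $\cL$ commutes with
the root space $\cL_{\ep_p-\ep_q}$ once $p$ and $q$ avoid a finite set.
These root spaces fit together into an associative algebra $\fa$. The root
spaces $\cL_{\ep_p+\mu}$ fit together into a hermitian $\fa$-module $M$, on
which $\cL$ acts. To any hermitian module we attach a Lie algebra $\cP(M)$,
given by four relations. In $\cL$, two of these relations come from
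antisymmetry of the bracket and two from the Jacobi identity, so that
$\cP(M)$ maps onto $\cL$. The recognition theorems follow by writing
$\cP(M)$ in a basis. No finite rank classification, highest weight theory,
complete reducibility or direct limit is needed. We quote only the
classification of the root systems and of the grading subalgebras, which
serves to fix notation. One constant in the type $B$ bracket of \cite{Y1}
has to be corrected; see Remark~\ref{misprints}.

Several ingredients are borrowed. Multiplying coordinates by bracketing
adjacent root spaces is the method of \cite{BM}. The elements $H_{pq}$
below, and their cyclic relation, come from the work of C.~Kassel and
J.-L.~Loday \cite{KL} on Steinberg Lie algebras; the unitary version is in
\cite{G}. The four relations are those defining $\{\fb,\fb\}$ in
\cite{ABG2}, which we apply to a larger module. The realization of
$BC$-graded algebras by unitary operators on a hermitian module is from
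\cite{ABG2} and \cite{AB}. The commutation property above is a form of the
large annihilator condition of \cite{DPS}. Our contribution is to obtain
$M$ and the map $\cP(M)\to\cL$ directly from generic indices.

\section{Preliminaries}

All vector spaces are over a field $\mathbb F$ of characteristic zero. We
fix an infinite set $I$ and a disjoint copy $\bar I$ of it, and put
$J=I\uplus\bar I$ and $\bar{\bar i}=i$. Every infinite set can be written
in this form.

\subsection{Locally finite split simple Lie algebras}
Let $\ep_i$ $(i\in I)$ be linearly independent and put
$\ep_{\bar i}=-\ep_i$. Let $\ep'_j$ $(j\in J)$ be linearly independent as
well. With $j,k$ running over $J$, set
\begin{gather*}
\dot A_J=\{\ep'_j-\ep'_k\},\qquad C_I=\{\ep_j+\ep_k\},\qquad
D_I=\{\ep_j+\ep_k\mid j\ne k\},\\
B_I=D_I\cup\{\ep_j\},\qquad BC_I=B_I\cup C_I .
\end{gather*}
Up to isomorphism, these are all the irreducible locally finite root
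systems of infinite rank \cite[\S8]{LN}.

Put $\rho=1$ in types $B$, $D$ and $\rho=-1$ in types $A$, $C$, $BC$. For
$i\in I$ put $\sg_i=1$ and $\sg_{\bar i}=\rho$. Let $\cV$ have the basis
$v_j$ $(j\in J)$, with one more vector $v_0$ in type $B$. Define a bilinear
form by $(v_j,v_{\bar j})=2\sg_j$ and $(v_0,v_0)=2$, all other pairs of
basis vectors being orthogonal. Thus $(u,v)=\rho(v,u)$.

Let $\gl$ be the span of the matrix units $E_{jk}$ on $\cV$, let $\fsl$ be
its trace zero part, and let $x^\dagger$ be the adjoint of $x\in\gl$. The
operators $t_{u,v}\colon w\mapsto(v,w)u$ identify $\gl$ with $\cV\ot\cV$,
and
\[
\tr t_{u,v}=(v,u),\quad t_{u,v}^\dagger=\rho\,t_{v,u},\quad
x\,t_{u,v}=t_{xu,v},\quad t_{u,v}\,x^\dagger=t_{u,xv}.
\]
Put
\[
\cG=\{x\in\gl\mid x^\dagger=-x\},\qquad
\cS=\{x\in\fsl\mid x^\dagger=x\},
\]
and let $\cH$ be the diagonal part of $\cG$. The vector $v_j$ has weight
$\ep_j$, and $v_0$ has weight $0$. The algebra $\cG$ is spanned by the
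elements $u\wedge v=t_{u,v}-\rho\,t_{v,u}$, and
$[x,u\wedge v]=xu\wedge v+u\wedge xv$ for $x\in\cG$.

Indices $p,q,\ldots\in J$ are \emph{independent} if the sets
$\{p,\bar p\},\{q,\bar q\},\ldots$ are distinct. For independent $p,q,r$,
the root vectors
\[
e_{pq}=E_{pq}-\sg_p\sg_qE_{\bar q\bar p}
=\hf\sg_{\bar q}\,v_p\wedge v_{\bar q}\in\cG_{\ep_p-\ep_q}
\]
satisfy $[e_{pq},e_{qr}]=e_{pr}$ and $e_{pq}=-\sg_p\sg_q e_{\bar q\bar p}$.

The algebras $\fsl$ and $\cG$ are locally finite, split and simple. With
respect to the diagonal matrices, $\fsl$ has root system $\dot A_J$ and
$\cG$ has root system $B_I$, $C_I$ or $D_I$. A locally finite split simple
Lie algebra, together with a splitting Cartan subalgebra, is determined up
to isomorphism by its root system \cite{NS}. The following definition is
therefore equivalent, in infinite rank, to the one in \cite{Y1}.

\begin{Definition}
Let $R$ be one of the five root systems. Its \emph{grading subalgebra} is
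$\fsl$ in type $A$ and $\cG$ otherwise. A Lie algebra $\cL$ is
\emph{$R$-graded} if it contains the grading subalgebra,
$\cL=\bigoplus_{\mu\in R}\cL_\mu$ is the sum of its weight spaces for the
diagonal matrices in that subalgebra, and
$\cL_0=\sum_{\mu\ne0}[\cL_\mu,\cL_{-\mu}]$.
\end{Definition}

\subsection{Hermitian modules}
Let $\fa$ be a unital associative algebra with an involution $*$. Write
$\cA$ and $\cB$ for its symmetric and skew elements, and put
$\al_\pm=\hf(\al\pm\al^*)$ and $\al\circ\ga=\al\ga+\ga\al$. A
\emph{hermitian module} is a unital left $\fa$-module $M$ with a bilinear
map $f\colon M\times M\to\fa$ such that
\[
f(\al m,n)=\al f(m,n),\qquad f(m,n)^*=\rho f(n,m).
\]
Then $f(m,\al n)=f(m,n)\al^*$. The form is skew-hermitian when $\rho=-1$,
and it may be degenerate. We write $U(M)$ for the Lie algebra of all
$\fa$-linear maps $T\colon M\to M$ with $f(Tm,n)+f(m,Tn)=0$.

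\section{Root graded Lie algebras}

In the first subsection we construct the Lie algebra $\cP(M)$ and compute
its bracket. In the second we show that every root graded Lie algebra is a
quotient of such an algebra.

\subsection{The Lie algebra of a hermitian module}
Let $\cD(M)$ be the vector space generated by bilinear symbols
$\{\al,\ga\}$ and $\{m,n\}$, for $\al,\ga\in\fa$ and $m,n\in M$, subject to
\begin{gather}
\{\al,\ga\}=-\{\ga,\al\}=\{\al^*,\ga^*\},\tag{K1}\\
\{\al\ga,\de\}+\{\ga\de,\al\}+\{\de\al,\ga\}=0,\tag{K2}\\
\{m,n\}=-\rho\{n,m\},\tag{K3}\\
\{\al m,n\}-\{m,\al^*n\}=\{f(m,n),\al\}.\tag{K4}
\end{gather}
In particular $\{1,\al\}=0$ and $\{\cA,\cB\}=0$. Define linear maps
$\partial\colon\cD(M)\to U(M)$ and $\tau\colon\cD(M)\to\cB$ by
\begin{align*}
\partial_{\{\al,\ga\}}&=0,&
\partial_{\{m,n\}}w&=\hf\bigl(\rho f(w,m)n-f(w,n)m\bigr),\\
\tau\{\al,\ga\}&=[\al,\ga]_-,& \tau\{m,n\}&=-f(m,n)_- .
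\end{align*}
Substitution shows that both maps respect (K1)--(K4). The rules
$T\{\al,\ga\}=0$ and $T\{m,n\}=\{Tm,n\}+\{m,Tn\}$ also respect them. So
$\cD(M)$ is a $U(M)$-module, and
\begin{equation}\label{equiv}
\partial_{T\xi}=[T,\partial_\xi],\qquad \tau(T\xi)=0
\qquad(T\in U(M),\ \xi\in\cD(M)).
\end{equation}

\begin{Lemma}\label{lie}
The bracket $[\xi,\eta]=\partial_\xi\eta$ makes $\cD(M)$ a Lie algebra, and
$\cP(M):=\ker\tau$ is a subalgebra stable under $U(M)$.
\end{Lemma}

\begin{proof}
By \eqref{equiv} we have
$[[\xi,\eta],\zeta]=[\xi,[\eta,\zeta]]-[\eta,[\xi,\zeta]]$ and
$U(M)\cD(M)\subseteq\cP(M)$. It remains to prove antisymmetry. The symbols
$\{\al,\ga\}$ bracket to zero on either side, so let $\xi=\{m,n\}$ and
$\eta=\{m',n'\}$. For a function $F$ of two pairs put
\[
\Sigma F=\rho F(m,n;m',n')-F(n,m;m',n')-F(m,n;n',m')+\rho F(n,m;n',m').
\]
By (K3), $2[\xi,\eta]=\Sigma\Theta$, where
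$\Theta(m,n;m',n')=\{f(m',m)n,n'\}$. By (K3) and (K4),
\[
\Theta(m,n;m',n')+\Theta(m',n';m,n)=\{f(n,n'),f(m',m)\}.
\]
By (K1) the right side changes sign when both pairs are reversed, so
$\Sigma$ kills it. Hence $[\xi,\eta]+[\eta,\xi]=0$.
\end{proof}

Now let $\cC$ be a hermitian module and form the orthogonal sum
\begin{equation}\label{split}
M=(\fa\ot\cV)\op\cC,\qquad f(\al u,\ga v)=2(u,v)\al\ga^*,
\end{equation}
where $\al u$ stands for $\al\ot u$. The associative algebra $\gl\ot\fa$
acts faithfully on $M$ by $(x\ot\al)(\ga v+c)=\ga\al^*\,xv$. Put
\begin{gather*}
(x\ot\al)^\dagger=x^\dagger\ot\al^*,\qquad
\fu=\{z\in\gl\ot\fa\mid z^\dagger=-z\},\\
\Tr(x\ot\al)=\tr(x)\al,\qquad
\omega(x\ot\al,y\ot\ga)=\tr(xy)\{\al,\ga\},\\
\cK_{\max}=\{\xi\in\cD(\cC)\mid\tau\xi=0,\ \partial_\xi=0\}.
\end{gather*}

\begin{Lemma}\label{model}
For $M$ as in \eqref{split}, there is an identification
\[
\cD(M)=\fu\op(\cV\ot\cC)\op\cD(\cC)
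\]
under which $\{u,c\}=u\ot c$ and $\{u,\ga v\}=-\rho(z-z^\dagger)$ for
$z=t_{u,v}\ot\ga$. The summand $\cD(\cC)$ is a subalgebra. For
$z,z',x\ot\al\in\fu$ and $\xi\in\cD(\cC)$,
\begin{equation}\label{br}
\begin{aligned}
{}[z,z']&=zz'-z'z+\omega(z,z'),\\
[x\ot\al,u\ot c]&=xu\ot\al c,\\
[u\ot c,v\ot c']&=\tfrac\rho2\bigl(t_{v,u}\ot f(c',c)
 -t_{u,v}\ot f(c,c')\bigr)+(u,v)\{c,c'\},\\
[\xi,z]&=0,\qquad [\xi,u\ot c]=u\ot\partial_\xi c .
\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{P}
\cP(M)=\{z+w+\xi\mid z\in\fu,\ w\in\cV\ot\cC,\ \xi\in\cD(\cC),\
\Tr z=\tau\xi\},
\end{equation}
and $\cP(M)\cap\ker\partial=\cK_{\max}$. This subspace is central.
\end{Lemma}

\begin{proof}
Define $\iota\colon\gl\ot\fa\to\cD(M)$ by
$\iota(t_{u,v}\ot\ga)=-\frac\rho2\{u,\ga v\}$. By (K3), (K4) and
$\{1,\ga\}=0$ we have $\{u,\ga v\}=-\rho\{v,\ga^*u\}$, that is,
$\iota(z^\dagger)=-\iota(z)$. The definitions of $\partial$ and $\tau$ give
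\begin{gather*}
\partial_{\iota z}=\hf(z-z^\dagger),\qquad
\tau(\iota z)=-(\Tr z)_-,\qquad \tau\{u,c\}=0,\\
\partial_{\{u,c\}}v=(u,v)c,\qquad
\partial_{\{u,c\}}c'=-\hf f(c',c)u .
\end{gather*}
By (K3) and (K4), $\cD(M)$ is spanned by $\iota(\fu)$, the symbols
$\{u,c\}$ and the image of $\cD(\cC)$. Suppose that
$\iota z+\sum\{u_i,c_i\}+\xi=0$ with $z\in\fu$ and $\xi\in\cD(\cC)$.
Applying $\partial$ and evaluating at $v\in\cV$ gives
$zv+\sum(u_i,v)c_i=0$. Hence $z=0$ and $\sum u_i\ot c_i=0$. Finally, the
map $\cD(\cC)\to\cD(M)$ is injective, because it has the left inverse
\[
\{\al,\ga\}\mapsto\{\al,\ga\},\qquad
\{\al u+c,\ga v+c'\}\mapsto2(u,v)\{\ga^*,\al\}+\{c,c'\}.
\]
This map respects (K3) by (K1). It respects (K4) because
$\{\ga^*,\de\al\}-\{\ga^*\de,\al\}=\{\al\ga^*,\de\}$ by (K1) and (K2). We
thus have the decomposition, and with it \eqref{P} and the description of
$\cP(M)\cap\ker\partial$.

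The space $\fu$ is spanned by its pure tensors. For such a tensor
$z=x\ot\al$, the relations give
\begin{align*}
[\iota z,\{u,\ga v\}]&=\{\al^*xu,\ga v\}+\{u,\ga\al^*xv\}\\
&=\{xu,\al\ga v\}+\{u,\ga\al^*xv\}+2(xu,v)\{\ga,\al\}.
\end{align*}
Multiply by $-\rho/2$ and put $z'=t_{u,v}\ot\ga$. The result is
$[\iota z,\iota z']=\iota(zz'+z'z^\dagger)+\omega(z,z')$, which is the
first formula in \eqref{br}. The next two are
\begin{align*}
[\iota z,\{u,c\}]&=\{\al^*xu,c\}=\{xu,\al c\},\\
[\{u,c\},\{v,c'\}]&=(u,v)\{c,c'\}-\hf\{v,f(c',c)u\}.
\end{align*}
The last two hold because $\partial_\xi$ vanishes on $\fa\ot\cV$.
\end{proof}

By \eqref{br}, $\cG\ot1$ is a subalgebra of $\cP(M)$. It acts naturally on
$\fu$ and on $\cV\ot\cC$, and trivially on $\cD(\cC)$.

\subsection{Generic indices}
A statement involving indices $p,q,\ldots$ holds \emph{generically} if it
holds for all independent $p,q,\ldots$ outside some finite subset of $J$.
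The finite set may depend on the other data in the statement. Finitely many
generic statements hold simultaneously, and an index may be replaced by its
bar. If $y_p=y_q$ generically, then $y_p$ is constant outside a finite set,
since any two indices there can be compared with a third. \emph{In the next
proof, all formulas containing $p,q,r,s$ are meant generically.}

\begin{Proposition}\label{cover}
Let $\cL\supseteq\cG$ be a Lie algebra such that
$\cL=\bigoplus_{\mu\in BC_I}\cL_\mu$ with respect to $\cH$, and suppose
that the $\cL_\mu$ with $\mu\ne0$ generate $\cL$. Then there are an algebra
with involution $\fa$, a module $M$ of the form \eqref{split} and an
epimorphism $\phi\colon\cP(M)\to\cL$ such that $\phi(x\ot1)=x$ for
$x\in\cG$ and $\ker\phi\subseteq\cK_{\max}$.
\end{Proposition}

\begin{proof}
\step{1}{The algebra $\fa$ and the module $M$.}
We consider generically defined families of elements of $\cL$, and identify
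two families that agree generically. Let $\fa$ be the space of families
$X_{pq}\in\cL_{\ep_p-\ep_q}$ such that
\begin{equation}\label{compat}
[e_{pq},X_{qr}]=X_{pr}=[X_{pq},e_{qr}].
\end{equation}
Let $M$ be the space of families
$Y_p\in\sum_{\mu\in\Omega}\cL_{\ep_p+\mu}$ such that $[e_{pq},Y_q]=Y_p$.
Here $\Omega$ is a finite subset of $\bigoplus_i\mathbb Z\ep_i$, which may
depend on the family but not on $p$. We write $X_{pq}(\al)$ and $Y_p(m)$
for the members of $\al\in\fa$ and $m\in M$. The family $(e_{pq})$ is an
element $1$ of $\fa$.

A weight $\sum n_i\ep_i$ of $\cL$ has $\sum|n_i|\le2$. Therefore
\begin{equation}\label{zero}
[X_{pq}(\al),X_{rs}(\ga)]=[X_{pq}(\al),Y_r(m)]=[X_{pq}(\al),x]=0
\qquad(x\in\cL).
\end{equation}
For the last equality it is enough to take $x\in\cL_\mu$ with $\mu\ne0$, as
these elements generate $\cL$. Define
\[
X_{pr}(\al\ga)=[X_{pq}(\al),X_{qr}(\ga)],\qquad
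Y_p(\al m)=[X_{pq}(\al),Y_q(m)].
\]
The right sides do not depend on $q$. Indeed, by \eqref{zero},
\[
[X_{ps}(\al),Y_s(m)]=[[X_{pq}(\al),e_{qs}],Y_s(m)]=[X_{pq}(\al),Y_q(m)],
\]
and the same holds with $X_{sr}(\ga)$ in place of $Y_s(m)$. Bracketing with
$e_{sp}$ and $e_{rs}$ shows that $\al\ga\in\fa$ and $\al m\in M$. Again by
\eqref{zero},
\[
[[X_{pq}(\al),X_{qr}(\ga)],Y_r(m)]=[X_{pq}(\al),[X_{qr}(\ga),Y_r(m)]],
\]
and the same holds with $X_{rs}(\de)$ in place of $Y_r(m)$. So $\fa$ is an
associative algebra with unit $1$, and $M$ is a unital $\fa$-module.

For any family $X_{pq}\in\cL_{\ep_p-\ep_q}$ put
$X^*_{pq}=-\sg_p\sg_qX_{\bar q\bar p}$. Then $X^{**}=X$, $1^*=1$, and for
two such families $X$ and $W$,
\[
[X^*_{pq},W^*_{qr}]=-\sg_p\sg_r[W_{\bar r\bar q},X_{\bar q\bar p}].
\]
Hence $*$ interchanges the two conditions in \eqref{compat} and is an
involution of $\fa$.

\step{2}{The form, and the action of $\cL$.}
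For $m,n\in M$ let $f(m,n)$ be the family
\[
f_{pq}(m,n)=\sg_q[Y_{\bar q}(n),Y_p(m)].
\]
It has weight $\ep_p-\ep_q$, because $\ep_p-\ep_q+\mu$ is generically not a
weight when $\mu\ne0$. We have
\[
[X_{sp}(\al),f_{pq}(m,n)]=f_{sq}(\al m,n),\qquad f(m,n)^*=\rho f(n,m),
\]
by \eqref{zero} and by $\sg_p\sg_{\bar p}=\rho$ respectively. The first
identity, with $\al=1$, gives one half of \eqref{compat}. The second then
gives the other half. Thus $f(m,n)\in\fa$, and $M$ is a hermitian module.

Map $\cV$ to $M$ by $Y_p(v)=v_p\wedge v$. Since
$[v_{\bar q}\wedge v,v_p\wedge u]=(v,u)\,v_p\wedge v_{\bar q}$, we get
$f(u,v)=2(u,v)$. By weights, $f(m,v_j)\ne0$ implies $-\ep_j\in\Omega$,
where $\Omega$ is the finite set belonging to $m$. So $f(m,v_j)=0$ for
almost all $j$, and we may project $m$ orthogonally onto $\fa\cV$. Hence
$M$ has the form \eqref{split}, with $\cC=\{m\mid f(m,\cV)=0\}$.

For $x\in\cL$ put $Y_p(xm)=[x,Y_p(m)]$. Since $x$ commutes with every
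$X_{pq}(\al)$, this defines an element $xm$ of $M$, and the map
$m\mapsto xm$ lies in $U(M)$. Thus $\cL$ acts on $M$, and so on $\cD(M)$
and $\cP(M)$.

\step{3}{A linear map $\phi\colon\cD(M)\to\cL$.}
Put
\[
H_{pq}(\al,\ga)=[X_{pq}(\al),X_{qp}(\ga)],\qquad
G_p(m,n)=\sg_p[Y_{\bar p}(n),Y_p(m)].
\]
These elements satisfy
\begin{gather}
H_{pq}(\al,\ga)=-H_{qp}(\ga,\al)=H_{\bar q\bar p}(\al^*,\ga^*),\tag{H1}\\
H_{pr}(\al\ga,\de)+H_{qp}(\ga\de,\al)+H_{rq}(\de\al,\ga)=0,\tag{H2}\\
G_p(m,n)=-\rho\,G_{\bar p}(n,m),\tag{H3}\\
G_p(\al m,n)-G_q(m,\al^*n)=H_{pq}(\al,f(m,n)).\tag{H4}
\end{gather}
Here (H1) and (H3) follow from the definitions, and (H2) is the Jacobi
identity for $X_{pq}(\al)$, $X_{qr}(\ga)$, $X_{rp}(\de)$. For (H4), expand
$[X_{pq}(\al),\sg_p[Y_{\bar p}(n),Y_q(m)]]$ and use
$[X_{pq}(\al),Y_{\bar p}(n)]=-\sg_p\sg_qY_{\bar q}(\al^*n)$. A correction
term will remove the indices from these four relations.

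With $\ga=\de=1$, (H2) reads $H_{pq}(\al,1)=H_{pr}(\al,1)+H_{rq}(\al,1)$.
Interchanging $q$ and $r$ and adding gives $H_{rq}(\al,1)=-H_{qr}(\al,1)$.
Hence
\[
H_{pq}(\al,1)=H_{pr}(\al,1)-H_{qr}(\al,1).
\]
For each $\al$ in a basis of $\fa$, fix one index $r$ outside the
exceptional set of this identity and put $Z^0_p(\al)=H_{pr}(\al,1)$. Extend
linearly, and let $Z_p(\al)=\hf(Z^0_p(\al)-Z^0_{\bar p}(\al^*))$. By (H1),
\begin{equation}\label{Z}
Z_p(\al)-Z_q(\al)=H_{pq}(\al,1),\qquad Z_{\bar p}(\al^*)=-Z_p(\al).
\end{equation}
Now put
\begin{align*}
\chi_{pq}(\al,\ga)&=H_{pq}(\al,\ga)-Z_p(\al\ga)+Z_q(\ga\al),\\
\theta_p(m,n)&=Z_p(f(m,n))-G_p(m,n).
\end{align*}
Then (H1)--(H3) remain true with $\chi,\theta$ in place of $H,G$, while
(H4) becomes
\[
\theta_p(\al m,n)-\theta_q(m,\al^*n)=\chi_{qp}(f(m,n),\al).
\]
In addition $\chi_{pq}(\al,1)=0$ by \eqref{Z}. Taking $\al=1$ in the last
display gives $\theta_p=\theta_q$. Taking $\ga=1$ in (H2) gives
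$\chi_{pr}(\al,\de)=\chi_{pq}(\al,\de)$. So $\chi$ does not depend on its
second index, nor, by (H1), on its first. The four relations are now
exactly (K1)--(K4), and we may define
\[
\phi\{\al,\ga\}=\hf\chi_{pq}(\al,\ga),\qquad
\phi\{m,n\}=\hf\theta_p(m,n).
\]

\step{4}{The restriction of $\phi$ to $\cP(M)$ is a homomorphism.}
Let $\xi=\sum\{\al_i,\ga_i\}+\sum\{m_k,n_k\}$ lie in $\cP(M)$. This means
that $a=\sum f(m_k,n_k)-\sum[\al_i,\ga_i]$ is symmetric. By \eqref{Z},
\begin{gather*}
2\phi\xi+\sum G_p(m_k,n_k)
=\sum\bigl(H_{pq}(\al_i,\ga_i)-H_{pq}(\ga_i\al_i,1)\bigr)+Z_p(a),\\
2Z_p(a)=Z_p(a)-Z_{\bar p}(a)=H_{pq}(a,1)+H_{q\bar p}(a,1).
\end{gather*}
It follows from \eqref{zero} that $\phi\xi+\hf\sum G_p(m_k,n_k)$ commutes
with any given $x\in\cL$, and with $Y_s(w)$ for any given $w\in M$.

The first of these facts gives
\begin{equation}\label{eqv}
[x,\phi\xi]=-\hf\sum\bigl(G_p(xm_k,n_k)+G_p(m_k,xn_k)\bigr)=\phi(x\xi).
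\end{equation}
The $Z$-terms of $\phi(x\xi)$ cancel here because $x$ acts as an element of
$U(M)$. To use the second fact, we compute
\begin{align*}
[G_p(m,n),Y_s(w)]
&=[X_{sp}(f(w,n)),Y_p(m)]+\rho[Y_{\bar p}(n),X_{s\bar p}(f(w,m))]\\
&=Y_s\bigl(f(w,n)m-\rho f(w,m)n\bigr)=-2Y_s(\partial_{\{m,n\}}w).
\end{align*}
Thus $\phi\xi$ acts on $M$ as $\partial_\xi$. With \eqref{eqv} we obtain
$[\phi\xi,\phi\eta]=\phi(\partial_\xi\eta)=\phi[\xi,\eta]$ for
$\xi,\eta\in\cP(M)$.

\step{5}{Kernel and image.}
If $\xi\in\cP(M)$ and $\phi\xi=0$, then $\partial_\xi=0$ by Step 4. So
$\xi\in\cK_{\max}$ by Lemma~\ref{model}. If $u,v\in\cV$ and $(u,v)=0$, then
$\{u,v\}=(v\wedge u)\ot1$ and
\[
\phi\{u,v\}=-\hf\sg_p[v_{\bar p}\wedge v,v_p\wedge u]=v\wedge u .
\]
These elements include all the root vectors of $\cG$, so $\phi(x\ot1)=x$
for every $x\in\cG$. By \eqref{eqv}, $\phi(\cP(M))$ is an ideal of $\cL$.
It contains $\cH$, hence every $\cL_\mu$ with $\mu\ne0$, and so it equals
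$\cL$.
\end{proof}

\section{Recognition theorems}

It remains to express $\cP(M)/\cK$ in the coordinates of \cite{Y1}. In
each theorem below, the isomorphism is the identity on the grading
subalgebra, and $\la\beta,\beta'\ra$ denotes the class of
$\{\beta,\beta'\}$ modulo $\cK$.

\subsection{Types $BC$ and $C$}
Here $\rho=-1$. A \emph{coordinate quadruple} $(\fa,*,\cC,f)$ of type $BC$
consists of a unital associative algebra with involution and a hermitian
module $(\cC,f)$. It has type $C$ if $\cC=0$. Put $\fb=\fa\op\cC$. The
space $\{\fb,\fb\}$ of \cite{ABG2,Y1} is $\cD(\cC)$, with the convention
$\{\al,c\}=\{c,\al\}=0$. The element called $\beta^*_{\beta_1,\beta_2}$ in
\cite{Y1} is $\tau\{\beta_1,\beta_2\}$.

Fix a subset $I_0\subset I$ of finite cardinality $\ell\ge1$. Let $\fI$ be
the diagonal projection of $\cV$ onto the span of the $v_j$ with
$j\in I_0\cup\bar I_0$, and let $N=\tr\fI=2\ell$. For $\xi\in\{\fb,\fb\}$
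define $d_\xi\colon\fb\to\fb$ by
\[
d_\xi\al=\tfrac1N[\tau\xi,\al],\qquad
d_\xi c=\tfrac1N(\tau\xi)c+\partial_\xi c .
\]
The \emph{full skew-dihedral homology group} is $\ker d$. A subspace $\cK$
of it has the \emph{uniform property} if $\tau\cK=0$. So the subspaces with
the uniform property are exactly the subspaces of $\cK_{\max}$. Finally,
put
\begin{gather*}
x\circ y=xy+yx-\tfrac2N\tr(xy)\fI,\qquad
c\diamond c'=f(c,c')_+,\qquad c\heartsuit c'=f(c,c')_-,\\
u\circ v=\hf(t_{u,v}+t_{v,u}),\qquad
[u,v]=\hf(t_{u,v}-t_{v,u})+\tfrac1N(u,v)\fI .
\end{gather*}

\begin{Theorem}\label{BC}
Let $R$ be $BC_I$ or $C_I$.

\textup{(i)} Take a coordinate quadruple of the type of $R$ and a subspace
$\cK$ with the uniform property. Write $\la\xi\ra=\xi+\cK$. Then
\[
\cL(\fb,\cK)=(\cG\ot\cA)\op(\cS\ot\cB)\op(\cV\ot\cC)\op\{\fb,\fb\}/\cK
\]
is an $R$-graded Lie algebra with the bracket
\begin{equation}\label{table}
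\begin{aligned}
{}[x\ot\al,y\ot\ga]&=[x,y]\ot\hf(\al\circ\ga)+(x\circ y)\ot\hf[\al,\ga]
 +\tr(xy)\la\al,\ga\ra,\\
[x\ot\al,u\ot c]&=xu\ot\al c,\\
[u\ot c,v\ot c']&=(u\circ v)\ot(c\diamond c')+[u,v]\ot(c\heartsuit c')
 +(u,v)\la c,c'\ra,\\
[\la\xi\ra,x\ot\al]&=-\tfrac1{2N}\bigl([x,\fI]\ot(\al\circ\tau\xi)
 +(x\circ\fI)\ot[\al,\tau\xi]\\
&\hspace{5cm}+2\tr(x\fI)\la\al,\tau\xi\ra\bigr),\\
[\la\xi\ra,u\ot c]&=\tfrac1N\fI u\ot(\tau\xi)c+u\ot\partial_\xi c,\\
[\la\xi\ra,\la\beta,\beta'\ra]&=\la d_\xi\beta,\beta'\ra
 +\la\beta,d_\xi\beta'\ra .
\end{aligned}
\end{equation}
Here each of $x\ot\al$ and $y\ot\ga$ lies in $\cG\ot\cA$ or in $\cS\ot\cB$,
and $u,v\in\cV$, $c,c'\in\cC$, $\beta,\beta'\in\fb$, $\xi\in\{\fb,\fb\}$.

\textup{(ii)} Every $R$-graded Lie algebra is isomorphic to one of these.
\end{Theorem}

Since $\tr(xy)=0$ when $x^\dagger=-x$ and $y^\dagger=y$, separating the
cases in \eqref{table} gives the ten formulas listed in \cite[\S4]{Y1} for
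type $BC$.

\begin{proof}
\step{1}{The bracket.}
Take $M$ as in \eqref{split}. For $\xi\in\cD(\cC)$ put
\[
\tilde\xi=\xi+\tfrac1N\fI\ot\tau\xi\in\cD(M).
\]
The kernel of $\Tr$ on $\fu$ is $(\cG\ot\cA)\op(\cS\ot\cB)$. By \eqref{P},
$\cP(M)$ is the direct sum of this kernel, $\cV\ot\cC$ and the space of all
$\tilde\xi$. The subspace $\cK$ is central and $\tilde\xi=\xi$ on it. So
$\tilde\xi\mapsto\la\xi\ra$ identifies the Lie algebra $\cP(M)/\cK$ with
the vector space $\cL(\fb,\cK)$.

In \eqref{br}, substitute $\xi=\tilde\xi-\frac1N\fI\ot\tau\xi$ for
$\xi=\{\al,\ga\}$ and for $\xi=\{c,c'\}$. This gives the first three lines
of \eqref{table}. The computation of the first line is also valid for
$y\ot\ga=\fI\ot\tau\xi$. It then gives the fourth line, because
$[\tilde\xi,x\ot\al]=-\frac1N[x\ot\al,\fI\ot\tau\xi]$. The fifth line is
read off from \eqref{br}. For the sixth, let $\eta\in\cD(\cC)$,
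$b=\tau\xi$ and $b'=\tau\eta$. Then
\[
[\tilde\xi,\tilde\eta]
=\partial_\xi\eta+\tfrac1N\{b,b'\}+\tfrac1{N^2}\fI\ot[b,b']=\tilde\zeta,
\qquad \zeta=\partial_\xi\eta+\tfrac1N\{b,\tau\eta\}.
\]
By (K2) and (K4) respectively,
\begin{align*}
\{b,\tau\{\al,\ga\}\}&=\{b,[\al,\ga]\}=\{[b,\al],\ga\}+\{\al,[b,\ga]\},\\
\{b,\tau\{c,c'\}\}&=\{f(c,c'),b\}=\{bc,c'\}+\{c,bc'\}.
\end{align*}
Hence $\zeta=\{d_\xi\beta,\beta'\}+\{\beta,d_\xi\beta'\}$ for
$\eta=\{\beta,\beta'\}$, as required.

\step{2}{The grading.}
The algebra $\cL=\cL(\fb,\cK)$ contains $\cG=\cG\ot1$ and is a sum of
weight spaces with weights in $R$. By the Jacobi identity,
$\sum_{\mu\ne0}(\cL_\mu+[\cL_\mu,\cL_{-\mu}])$ is an ideal. It contains
$\cG$, and therefore $[\cG,\cL]$. Now $[\cG,\cG]=\cG$ and $\cG\cV=\cV$.
Also $[\cG,\cS]=\cS$, since the zero weight space of $\cS$ is spanned by
the elements $[e_{ij},E_{ji}+E_{ji}^\dagger]$ with $i\ne j$ in $I$. So the
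ideal contains the first three summands of $\cL$. By the first and third
lines of \eqref{table} it also contains $\la\cA,\cA\ra$, $\la\cB,\cB\ra$
and $\la\cC,\cC\ra$. Thus it is all of $\cL$, which proves (i).

\step{3}{The converse.}
Let $\cL$ be $R$-graded. Proposition~\ref{cover} gives
$\cL\cong\cP(M)/\cK$ with $\cK=\ker\phi\subseteq\cK_{\max}$, and this is
$\cL(\fb,\cK)$ by Step 1. If $R=C_I$ then $\cC=0$, because $v_i\ot\cC$ has
weight $\ep_i\notin R$.
\end{proof}

\subsection{Types $A$ and $D$}
For a unital associative algebra $\fc$, let $\{\fc,\fc\}'$ be generated by
antisymmetric bilinear symbols $\{\al,\ga\}'$ subject to (K2). Put
$\tau'\{\al,\ga\}'=[\al,\ga]$. In type $A$, let $\fI$ be the diagonal
projection onto the span of any $N=\ell+1$ basis vectors, define $x\circ y$
as before, and put $d_\xi\al=\frac1N[\tau'\xi,\al]$. In type $D$ the
algebra $\fc$ is commutative and $d=0$. In both types, the subspaces with
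the uniform property are the subspaces of $\ker\tau'$.

\begin{Theorem}\label{AD}
\textup{(i)} Up to isomorphism, the $\dot A_J$-graded Lie algebras are
exactly the algebras $(\fsl\ot\fc)\op\{\fc,\fc\}'/\cK$, where $\fc$ is
unital and associative and $\cK$ is a subspace of $\ker\tau'$. The bracket
is given by the first, fourth and sixth lines of \eqref{table}, with
$\tau'$ in place of $\tau$.

\textup{(ii)} Up to isomorphism, the $D_I$-graded Lie algebras are exactly
the algebras $(\cG\ot\fc)\op\{\fc,\fc\}'/\cK$, where $\fc$ is unital,
commutative and associative and $\cK$ is any subspace of $\{\fc,\fc\}'$.
The second summand is central, and
\[
[x\ot\al,y\ot\ga]=[x,y]\ot\al\ga+\tr(xy)\la\al,\ga\ra .
\]
\end{Theorem}

\begin{proof}
(i) Given $\fc$, let $\fa=\fc\op\fc^{\mathrm{op}}$ with the exchange
involution. Let $\kappa$ be the unit of $\fc$, and take $\cC=0$. For
$\al\in\fc$ and $\ga\in\fc^*=\fc^{\mathrm{op}}$, relation (K2) for
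$\kappa,\al,\ga$ gives $\{\al,\ga\}=0$. Hence
$\{\al,\ga\}'\mapsto2\{\al,\ga\}$ identifies $\{\fc,\fc\}'$ with $\cD(0)$.
The inverse map is
\[
\{\al,\ga\}\mapsto
\hf\bigl(\{\kappa\al,\kappa\ga\}'+\{\kappa\al^*,\kappa\ga^*\}'\bigr).
\]
Likewise $z\mapsto z-z^\dagger$ identifies $\gl\ot\fc$ with $\fu$. By
Lemma~\ref{model} we now have $\cD(M)=(\gl\ot\fc)\op\{\fc,\fc\}'$, where
the second summand is central and
\begin{gather*}
[x\ot\al,y\ot\ga]=xy\ot\al\ga-yx\ot\ga\al+\tr(xy)\{\al,\ga\}',\\
\cP(M)=\{z+\xi\mid\Tr z=\tau'\xi\},\qquad \cK_{\max}=\ker\tau'.
\end{gather*}
Steps 1 and 2 of the preceding proof apply with
$\tilde\xi=\xi+\frac1N\fI\ot\tau'\xi$ and with $\fsl\ot\fc$ as the kernel
of $\Tr$. They show that $\cP(M)/\cK$ is the stated algebra and that it is
$\dot A_J$-graded.

Conversely, let $\cL$ be $\dot A_J$-graded. A nonzero root $\ep'_j-\ep'_k$
restricts on $\cH$ to $\ep_j-\ep_k\ne0$. So Proposition~\ref{cover} applies
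to $\cG\subset\fsl\subseteq\cL$, and $\cC=0$ because no $\ep_i$ is a
weight. The family $X_{pq}(\kappa)=E_{pq}$ is an element $\kappa$ of $\fa$
with $\kappa+\kappa^*=1$. For $\al\in\fa$, the element $X_{qr}(\al)$ is a
sum of vectors of weights $\ep'_q-\ep'_r$ and $\ep'_{\bar r}-\ep'_{\bar q}$.
It follows that every weight occurring in
\[
[[E_{pq},X_{qr}(\al)],E_{\bar s\bar r}]\qquad\text{or}\qquad
[[E_{\bar q\bar p},X_{qr}(\al)],E_{rs}]
\]
has four nonzero coordinates, so both brackets vanish. This says that
$\kappa\al\kappa^*=\kappa^*\al\kappa=0$. Hence $\kappa$ is a central
idempotent, and $\fa=\fc\op\fc^*$ with $\fc=\kappa\fa$. Thus
$\cL\cong\cP(M)/\ker\phi$ has the stated form. Finally,
$Y_p(\kappa v)=t_{v_p,v}$, so for $(u,v)=0$ we get
\[
\phi\{u,\kappa v\}=-\hf\sg_p[t_{v_{\bar p},v},v_p\wedge u]=-\rho\,t_{u,v}.
\]
Therefore $\phi(x\ot\kappa)=x$ for all $x\in\fsl$.

(ii) Take $\rho=1$, $\fa=\fc$, $*=\mathrm{id}$ and $\cC=0$. Then
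$\fu=\cG\ot\fc$, $\tau=0$ and $\cK_{\max}=\cD(0)=\{\fc,\fc\}'$. By
\eqref{br}, $\cP(M)/\cK$ is the stated algebra. It is $D_I$-graded as in
Step 2 of the proof of Theorem~\ref{BC}.

Conversely, apply Proposition~\ref{cover} to a $D_I$-graded Lie algebra.
The subspaces $v_i\ot\cC$ and $t_{v_i,v_i}\ot\cB$ of $\cP(M)$ have weights
$\ep_i$ and $2\ep_i$, and $\phi$ is injective on them. So both are zero.
Hence $\cC=0$ and $*=\mathrm{id}$, and $\fa$ is commutative.
\end{proof}

\subsection{Type $B$}
Let $\cA$ be a unital commutative associative algebra, and let $\cC$ be a
unital $\cA$-module with a symmetric $\cA$-bilinear form $g$. The
\emph{Clifford Jordan algebra} $\fb=\cA\op\cC$ has the product
\[
(a+c)(a'+c')=aa'+g(c,c')+ac'+a'c .
\]
Let $\{\fb,\fb\}'$ be generated by antisymmetric bilinear symbols
$\{\beta,\beta'\}'$, subject to $\{\cA,\cC\}'=0$ and to (K2) for this
product. Put
$d_{\{\beta,\beta'\}'}\beta''=\beta'(\beta\beta'')-\beta(\beta'\beta'')$.
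As $\fb$ is commutative, every subspace of $\ker d$ has the uniform
property.

\begin{Theorem}\label{B}
Up to isomorphism, the $B_I$-graded Lie algebras are exactly the algebras
$(\cG\ot\cA)\op(\cV\ot\cC)\op\{\fb,\fb\}'/\cK$, where $\fb$ is a Clifford
Jordan algebra and $\cK$ is a subspace of $\ker d$. The bracket is
\begin{align*}
[x\ot a,y\ot a']&=[x,y]\ot aa'-\hf\tr(xy)\la a,a'\ra,\\
[x\ot a,u\ot c]&=xu\ot ac,\\
[u\ot c,v\ot c']&=(t_{v,u}-t_{u,v})\ot g(c,c')+(u,v)\la c,c'\ra,\\
[\la\xi\ra,x\ot a]&=0,\qquad[\la\xi\ra,u\ot c]=u\ot d_\xi c,\\
[\la\xi\ra,\la\beta,\beta'\ra]&=\la d_\xi\beta,\beta'\ra
 +\la\beta,d_\xi\beta'\ra .
\end{align*}
\end{Theorem}

\begin{proof}
Take $\rho=1$, $\fa=\cA$, $*=\mathrm{id}$ and $f=2g$. For a triple with one
or three entries in $\cC$, relation (K2) in $\{\fb,\fb\}'$ follows from
$\{\cA,\cC\}'=0$. For a triple with two entries in $\cC$ it reads
\begin{equation}\label{jord}
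\{ac,c'\}'-\{c,ac'\}'=-\{g(c,c'),a\}'.
\end{equation}
So $\{a,a'\}'\mapsto-2\{a,a'\}$ and $\{c,c'\}'\mapsto\{c,c'\}$ identify
$\{\fb,\fb\}'$ with $\cD(\cC)$. The map $d_\xi$ is zero on $\cA$ and equals
$\partial_\xi$ on $\cC$. Since $\tau=0$, we have $\cP(M)=\cD(M)$ and
$\cK_{\max}=\ker d$, and \eqref{br} is the stated bracket. The quotient by
$\cK$ is $B_I$-graded as in Step 2 of the proof of Theorem~\ref{BC}.

Conversely, apply Proposition~\ref{cover} to a $B_I$-graded Lie algebra.
Since $2\ep_i$ is not a weight, $t_{v_i,v_i}\ot\cB=0$. Hence
$*=\mathrm{id}$, $\fa$ is commutative, and $g=f/2$ is symmetric.
\end{proof}

\begin{Remark}\label{misprints}
The arXiv version of \cite{Y1} has $\tr(xy)$ where Theorem~\ref{B} has
$-\hf\tr(xy)$. The change is forced. With $k\tr(xy)$ in that place,
\eqref{jord} and the Jacobi identity for $x\ot a$, $u\ot c$, $v\ot c'$ give
$(2k+1)(xu,v)\la g(c,c'),a\ra=0$. Take $\cA=\cC=\mathbb F[t^{\pm1}]$ with
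$g$ the multiplication, and take $\cK=0$. Sending $\{h,h'\}'$ to the
residue of $h\,dh'$, both on $\cA$ and on $\cC$, defines a linear form on
$\{\fb,\fb\}'$. It shows that $\la t,t^{-1}\ra\ne0$, so $k=-\hf$.

We have also corrected three evident misprints in \cite[\S4]{Y1}. In type
$A$ the projection $\fI$ has rank $\ell+1$. In type $D$ the basis of $\cV$
is indexed by $I\cup\bar I$. In type $B$ the last bracket has the same form
as in the other types.
\end{Remark}

\begin{thebibliography}{ABG2}

\bibitem[AB]{AB} B. Allison and G. Benkart, \emph{Unitary Lie algebras and
Lie tori of type $BC_r$, $r\ge3$}, arXiv:0811.3263.

\bibitem[ABG1]{ABG1} B. Allison, G. Benkart and Y. Gao, \emph{Central
extensions of Lie algebras graded by finite root systems}, Math. Ann.
\textbf{316} (2000), 499--527.

\bibitem[ABG2]{ABG2} B. Allison, G. Benkart and Y. Gao, \emph{Lie algebras
graded by the root systems $BC_r$, $r\ge2$}, Mem. Amer. Math. Soc.
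\textbf{158} (2002), no.~751.

\bibitem[BS]{BS} G. Benkart and O. Smirnov, \emph{Lie algebras graded by
the root system $BC_1$}, J. Lie Theory \textbf{13} (2003), 91--132.

\bibitem[BZ]{BZ} G. Benkart and E. Zelmanov, \emph{Lie algebras graded by
finite root systems and intersection matrix algebras}, Invent. Math.
\textbf{126} (1996), 1--45.

\bibitem[BM]{BM} S. Berman and R. V. Moody, \emph{Lie algebras graded by
finite root systems and the intersection matrix algebras of Slodowy},
Invent. Math. \textbf{108} (1992), 323--347.

\bibitem[DPS]{DPS} E. Dan-Cohen, I. Penkov and V. Serganova, \emph{A Koszul
category of representations of finitary Lie algebras}, Adv. Math.
\textbf{289} (2016), 250--278.

\bibitem[G]{G} Y. Gao, \emph{Steinberg unitary Lie algebras and
skew-dihedral homology}, J. Algebra \textbf{179} (1996), 261--304.

\bibitem[KL]{KL} C. Kassel and J.-L. Loday, \emph{Extensions centrales
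d'alg\`ebres de Lie}, Ann. Inst. Fourier \textbf{32} (1982), no.~4,
119--142.

\bibitem[LN]{LN} O. Loos and E. Neher, \emph{Locally finite root systems},
Mem. Amer. Math. Soc. \textbf{171} (2004), no.~811.

\bibitem[NS]{NS} K.-H. Neeb and N. Stumme, \emph{The classification of
locally finite split simple Lie algebras}, J. Reine Angew. Math.
\textbf{533} (2001), 25--53.

\bibitem[N]{N} E. Neher, \emph{Lie algebras graded by $3$-graded root
systems and Jordan pairs covered by grids}, Amer. J. Math. \textbf{118}
(1996), 439--491.

\bibitem[NSu]{NSu} E. Neher and J. Sun, \emph{Universal central extensions
of direct limits of Lie superalgebras}, arXiv:1104.1001.

\bibitem[Y1]{Y1} M. Yousofzadeh, \emph{Structure of root graded Lie
algebras}, arXiv:1106.5163.

\bibitem[Y2]{Y2} M. Yousofzadeh, \emph{Central extensions of root graded
Lie algebras}, arXiv:1112.6103.

\end{thebibliography}

\end{document}
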